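\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rev}[1]{\operatorname{Rev}^{\mathrm{#1}}}

\title{The Price of Information Leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much revenue a designer loses when players can see one another's moves. With independent private values, the loss is unbounded: there are combinatorial auctions in which every leakage-proof mechanism, of any length and with any randomization, earns an arbitrarily small fraction of the revenue from sealed bids. When the seller may have costs, we determine the worst case. With $n$ bidders, the largest ratio of optimal Bayesian profit to optimal leakage-proof profit is $(1+o(1))\ln n$, and so is the largest ratio of leakage-proof profit to dominant-strategy profit. The loss arises because leakage restores information rents that sealed bids eliminate. The same force can make a public good that is efficiently provided under sealed bids exponentially unlikely to be provided at all.

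\medskip\noindent\textbf{JEL codes:} D44, D47, D82, D83
\end{abstract}

\section{Introduction}

The revelation principle lets a designer collect everyone's information at once and in secret. On blockchains and fast trading venues, secrecy is hard to provide, and a message may be read by competitors before they send their own. H\"afner, Pycia, and Zeng (2025), henceforth HPZ, show that implementation that is robust to such leakage requires a \emph{leakage-proof} mechanism, one in which players are willing to ignore what leaks. How much does this requirement cost?

The known results suggest that it might cost little. HPZ prove that it costs nothing when one object is sold. In a two-unit example, they use a sequence of public questions to recover the optimal Bayesian revenue, which dominant-strategy mechanisms miss. They also report that exact recovery can fail, but do not bound the loss. A designer who faces leakage has many instruments. She can elicit information gradually, ask players to randomize, and postpone her own lotteries until the end. It is not evident that these instruments are much weaker than secrecy.

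To see why they can be, consider a service that each of $n$ customers values at $1$ or $2$. A low-value customer needs a particular configuration of the basic service. A high-value customer can use any configuration, but each one fails, at great cost to her, for one privately known combination of the other customers' configurations. With sealed bids, this risk keeps her away from the basic service. The seller charges $1$ for it and $2$ for a failure-proof version, and extracts the entire surplus. When messages are public, the high-value customer can ask for the basic service and watch. In the rare event that the others' messages point toward her dangerous combination, she changes configuration. The seller can stop her only by making her commit before the others reveal much, and only one customer can be first.

We turn this observation into a bound on all finite extensive forms. Our first result constructs environments in which sealed bids extract the entire surplus, while no mechanism with public moves earns more than the Myersonian virtual surplus plus a constant that does not depend on $n$.

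We then study the \emph{price of leakage}, the ratio of optimal Bayesian revenue to optimal leakage-proof revenue. Across private-value environments in which players can be excluded, its worst case is $\ln n+O(\ln\ln n)$. The same is true of profit in combinatorial auctions in which the seller has costs. The advantage of leakage-proof over dominant-strategy mechanisms, about half a percent in the example of HPZ, can be just as large.

Finally, we show that the price of leakage is unbounded in the standard model of combinatorial auctions, with monotone valuations and a seller who has no costs. Thus no auction format that is robust to leakage guarantees a constant fraction of optimal revenue. Our impossibility results hold even if the designer knows the prior and the order in which players observe one another, and selects her preferred Bayes--Nash equilibrium.

\subsection{Related Literature}

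We take the model and the question from HPZ, who identify leakage-proofness with a sequential version of the posterior implementation of Green and Laffont (1987). The tension between interactive communication and Bayesian incentives appears in Van Zandt (2007), Fadel and Segal (2009), and Mookherjee and Tsumagari (2014), where communication is costly or limited. Our designer may use as much communication as she wishes.

Bayesian and dominant-strategy implementation are equivalent with independent, linear, one-dimensional private values (Manelli and Vincent, 2010; Gershkov et al., 2013). Strict revenue gaps in multidimensional auctions are established by Gershkov et al.\ (2013), Yao (2017), and Yin (2026). Yin also studies truthfulness when buyers see prespecified rival bids. For additive bidders with independent item values, the gap is at most a constant factor (Yao, 2015). Fu et al.\ (2018) obtain an unbounded gap with correlated bidders and ex-post participation constraints. Our players are independent, and our bounds apply to a class of mechanisms that is larger than the dominant-strategy class.

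Outside auction design, Arieli, Geffner, and Tennenholtz (2023) and Paes Leme et al.\ (2023) compare mediation with long conversations, and Haghtalab, Qiao, and Yang (2024) measure the cost of leaked signals in persuasion.

We use several familiar tools. The description of a conversation by beliefs that move one player at a time goes back to Aumann and Hart (1986, 2003). The idea that someone must go first echoes the impossibility of fair coin flipping (Cleve, 1986). We sum incentive constraints as in Myerson (1981) and use equal-revenue distributions as in Hart and Nisan (2017). Our upper bound on the price of leakage combines reserve pricing in the spirit of Likhodedov and Sandholm (2005) with a separation of large and small types as in Li and Yao (2013). The main new ingredients are the environments and the deviation in Lemma~\ref{lem:mimic}.

\section{Model}

\subsection{Environment}

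\paragraph{Players and Payoffs.}
The players are $N=\{1,\dots,n\}$. Their types $\theta_i$ are independent and have finite supports. There is a finite set $Y$ of allocations. Player $i$'s utility from allocation $y$ and payment $p_i$ is $v_i(y,\theta_i)-p_i$, and her outside option is zero. Revenue is $\E\sum_i p_i$.

The environment \textbf{allows exclusion} if, for all $y\in Y$ and $S\subseteq N$, some allocation $y^S$ satisfies $v_i(y^S,\cdot)=v_i(y,\cdot)$ for $i\in S$ and $v_i(y^S,\cdot)=0$ for $i\notin S$.

\paragraph{Combinatorial Auctions.}
In a combinatorial auction, bidders receive disjoint bundles from a finite set of goods, and goods may go unsold. A bidder's value depends only on her type and her own bundle, is nondecreasing in the bundle, and is zero for the empty bundle.

In an auction \textbf{with costs}, selling a good costs the seller a known nonnegative amount, and revenue is measured net of these costs. Subtracting the cost of each bundle from the bidder's value and payment turns such an auction into an environment that allows exclusion.

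\subsection{Leakage-Proofness}

A mechanism is a finite multistage game in which earlier stages and chance moves are publicly observed. It is \textbf{public} if each stage has a single mover. Strategies may be mixed.

In HPZ, a leakage order ranks the players, and each player sees the same-stage moves of those ranked strictly below her. An equilibrium is \textbf{leakage-proof} if, under every common-prior specification of beliefs about this order, some perfect Bayesian equilibrium follows it, disregarding leaked moves, at all histories that it can reach.

We need only two consequences of this definition. First, a commonly known strict total order turns any mechanism into a public one. Every leakage-proof outcome is therefore a Bayes--Nash outcome of a public mechanism. Second, if players report one at a time and truthful reporting is optimal after every history, then truthful reporting is leakage-proof, since there are no same-stage moves to observe.

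Subject to interim individual rationality (IR), define the supremum of revenue over
\begin{itemize}
\item dominant-strategy incentive-compatible (DIC) direct mechanisms, $\Rev D$;
\item leakage-proof equilibria, $\Rev L$;
\item Bayes--Nash equilibria of public mechanisms, $\Rev P$;
\item Bayesian incentive-compatible (BIC) direct mechanisms, $\Rev B$.
\end{itemize}
Direct mechanisms may randomize. The two observations above and the revelation principle give
\begin{equation}\label{eq:order}
\Rev D\le \Rev L\le \Rev P\le \Rev B.
\end{equation}
The \textbf{price of leakage} is $\Rev B/\Rev L$.

\section{Information Rents under Leakage}

Fix values $0<w_1<\dots<w_m$ with probabilities $f_\ell>0$. We call $\ell$ a \textbf{level} and write $\bar F_\ell=\sum_{a>\ell}f_a$. For $\ell<m$, let
\[
\phi_\ell=w_\ell-(w_{\ell+1}-w_\ell)\frac{\bar F_\ell}{f_\ell},
\qquad
\psi_\ell=w_{\ell+1}\frac{\bar F_\ell}{f_\ell}.
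\]
Let $\phi_m=w_m$, $\psi_m=0$, and $C=\sum_\ell\psi_\ell$. The $\phi_\ell$ are the usual virtual values, and $\E\phi_\ell=w_1$. We assume throughout that they are nonnegative.

\begin{theorem}[Information rents under leakage]\label{thm:rents}
For every $n\ge2$ and $\varepsilon>0$, there is an environment that allows exclusion and has the following properties. Each allocation $y$ serves a set $S(y)$ of players and gives the others zero. Player $i$'s type includes a level $\ell_i\sim f$, and $\max_y v_i(y,\theta_i)=w_{\ell_i}$.
\begin{enumerate}
\item For every rule that maps level profiles to sets of players, some BIC and IR mechanism serves the prescribed set, gives each served player the value $w_{\ell_i}$, and charges her $w_{\ell_i}$. In particular, $\Rev B=n\E w_\ell$.
\item In every IR Bayes--Nash equilibrium of every public mechanism, revenue is at most
\[
\E\Big[\sum_{i\in S(y)}\phi_{\ell_i}+C\,\one\{S(y)\ne\varnothing\}\Big]+\varepsilon.
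\]
In particular, $\Rev P\le nw_1+C+\varepsilon$.
\end{enumerate}
There is also an environment that allows exclusion in which $\Rev L=n\E w_\ell$ and $\Rev D\le nw_1+C+\varepsilon$.
\end{theorem}

\paragraph{Proof Sketch.}
We extend the introductory example to $m$ levels and call a configuration a \emph{key}. A player of level $\ell+1$ imitates a randomly drawn type of level $\ell$ and monitors the combination that is dangerous for this type's key. When an opponent's part of that combination becomes likely, she redraws the imitated type from the posterior generated by her own past moves. Redrawing leaves the distribution of play exactly unchanged, so no system of fines can deter it. She rarely needs to redraw, and when she does, she almost always gets a new key unless her old key had already become predictable. At each level, only the first player whose key becomes predictable remains exposed. All others earn Myerson's information rent. Appendices~\ref{app:mimic} and~\ref{app:rents} contain the proof.

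\section{The Price of Leakage in Auctions}

\subsection{Auctions with Costs}

Applied to an equal-revenue distribution, Theorem~\ref{thm:rents} yields a logarithmic loss. No environment that allows exclusion is asymptotically worse.

\begin{theorem}[The price of leakage]\label{thm:price}
Let $\Pi_n$ be the supremum of $\Rev B/\Rev L$ over $n$-player environments that allow exclusion and have $\Rev B>0$. Then
\[
\ln n-3\ln\ln n-O(1)\;\le\;\Pi_n\;\le\;\ln n+\ln\ln n+O(1).
\]
The same bounds hold for the suprema of $\Rev B/\Rev P$ and $\Rev L/\Rev D$. All these bounds remain valid when the suprema are taken over combinatorial auctions with costs.
\end{theorem}

The proof is in Appendix~\ref{app:price}. The theorem shows that leakage-proofness can lie at either end of the range in \eqref{eq:order}. In some environments, ordering the reports correctly is as good as sealing them and far better than using dominant strategies. In others, no extensive form comes close to sealed bids.

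\subsection{Auctions without Costs}

The environments of Theorem~\ref{thm:rents} contain allocations with large negative values. In an auction, these are bundles that a bidder values far below their cost. The next result dispenses with this feature. Write $\log^*n$ for the number of times the logarithm must be applied to $n$ to reach a number at most one.

\begin{theorem}[No constant revenue guarantee]\label{thm:free}
For every integer $m\ge2$, there is a combinatorial auction without costs in which
\[
\Rev B\ge m/2\qquad\text{and}\qquad \Rev L\le\Rev P\le12.
\]
The number of bidders satisfies $\log^*n=O(m)$. Hence the worst-case price of leakage in $n$-bidder combinatorial auctions without costs is $\Omega(\log^*n)$.
\end{theorem}

\paragraph{Proof Sketch.}
We make values nonnegative by adding a large, privately known \emph{base value}. It follows an equal-revenue distribution over so many scales that it contributes little revenue. This creates a difficulty. The relevant types are now rare, so a bidder can hide among others who merely act as if they had her base value, and a deviator must know whom to watch.

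We therefore arrange the bidders in a tree of $m$ layers, each worth the same revenue. A bidder is publicly attached to particular ancestors, so she knows whom to watch above her. Her own base value is large enough to absorb losses that identify particular descendants. Along each path of the tree, only one bidder can be first, so leakage leaves the revenue of a bounded number of layers. Replicating each branch many times prevents the seller from profiting by searching for unusually valuable branches. Appendix~\ref{app:free} contains the proof.

\section{Discussion}

\subsection{Public Goods}

When a project must finance itself, lost revenue becomes lost welfare. Leakage can then bring back the failure identified by Mailath and Postlewaite (1990), even though sealed bids attain the first best.

\begin{corollary}[Public goods under leakage]\label{cor:public}
For every $n\ge32$, there is an excludable public-good problem with the following properties. A BIC and IR mechanism that never runs a deficit attains the first best, which has expected net surplus at least $n/4$. Every leakage-proof IR mechanism with no expected deficit provides the good with probability at most $18e^{-n/128}$.
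\end{corollary}

The proof is at the end of Appendix~\ref{app:rents}.

\subsection{Commitment without Cryptography}

Private preferences can sometimes replace a sealed envelope. Identify a player's types with the residues modulo some integer. Suppose that she also has an independent, uniformly distributed favorite residue, and suffers a large loss if the designer assigns her another one. Each player first announces the sum of her type and her favorite residue. Each then names a residue and is assigned it. The first announcements reveal nothing about types, and the large loss makes them binding, so this public mechanism reproduces any BIC mechanism.

An impossibility proof must therefore stop players from using one part of their type as a one-time pad for another. In our environments, a hazard refers to an opponent's entire payoff-relevant type at the given level, including that opponent's own hazards at lower levels.

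\subsection{Scope of the Results}

These are worst-case results. The type spaces are very large, the valuations have strong complementarities, and the costs in Theorem~\ref{thm:price} are large relative to profit. We make no claim about the size of the loss with identical units or substitutes. For auctions without costs, Theorems~\ref{thm:price} and~\ref{thm:free} place the worst case between $\Omega(\log^*n)$ and $(1+o(1))\ln n$. We do not determine its exact rate.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arieli, I., I. Geffner, and M. Tennenholtz (2023). The value of mediation in long cheap talk. arXiv:2312.14793.
\item Aumann, R., and S. Hart (1986). Bi-convexity and bi-martingales. \emph{Israel Journal of Mathematics} 54.
\item Aumann, R., and S. Hart (2003). Long cheap talk. \emph{Econometrica} 71.
\item Cleve, R. (1986). Limits on the security of coin flips when half the processors are faulty. \emph{STOC}.
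\item Fadel, R., and I. Segal (2009). The communication cost of selfishness. \emph{Journal of Economic Theory} 144.
\item Fu, H., C. Liaw, P. Lu, and Z. G. Tang (2018). The value of information concealment. \emph{SODA}.
\item Gershkov, A., J. Goeree, A. Kushnir, B. Moldovanu, and X. Shi (2013). On the equivalence of Bayesian and dominant strategy implementation. \emph{Econometrica} 81.
\item Green, J., and J.-J. Laffont (1987). Posterior implementability in a two-person decision problem. \emph{Econometrica} 55.
\item H\"afner, S., M. Pycia, and H. Zeng (2025). Mechanism design with information leakage. arXiv:2511.00715, version of October 2026.
\item Haghtalab, N., M. Qiao, and K. Yang (2024). Leakage-robust Bayesian persuasion. arXiv:2411.16624.
\item Hart, S., and N. Nisan (2017). Approximate revenue maximization with multiple items. \emph{Journal of Economic Theory} 172.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58.
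\item Li, X., and A. C.-C. Yao (2013). On revenue maximization for selling multiple independently distributed items. \emph{PNAS} 110.
\item Likhodedov, A., and T. Sandholm (2005). Approximating revenue-maximizing combinatorial auctions. \emph{AAAI}.
\item Mailath, G., and A. Postlewaite (1990). Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies} 57.
\item Manelli, A., and D. Vincent (2010). Bayesian and dominant-strategy implementation in the independent private-values model. \emph{Econometrica} 78.
\item Mookherjee, D., and M. Tsumagari (2014). Mechanism design with communication constraints. \emph{Journal of Political Economy} 122.
\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\item Paes Leme, R., J. Schneider, H. Shang, and S. Zheng (2023). Bayesian conversations. arXiv:2307.08827.
\item Van Zandt, T. (2007). Communication complexity and mechanism design. \emph{Journal of the European Economic Association} 5.
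\item Yao, A. C.-C. (2015). An $n$-to-1 bidder reduction for multi-item auctions and its applications. \emph{SODA}.
\item Yao, A. C.-C. (2017). Dominant-strategy versus Bayesian multi-item auctions: Maximum revenue determination and comparison. \emph{EC}.
\item Yin, Z. (2026). Optimal multi-item auctions and the cost of dominant strategies. arXiv:2612.20462.
\end{list}}

\appendix

\section{A Rent Bound for Public Mechanisms}\label{app:mimic}

\subsection{Hazard Environments}

Both constructions have the following form. Fix an integer $A\ge2$ and let $K=A^3$. Player $i$'s type consists of independent components:
\begin{itemize}
\item a \textbf{base} $\beta_i$ from a finite set;
\item a level $\ell_i\sim f$;
\item a \textbf{key} $k_i$, uniform on $\{1,\dots,K\}$;
\item \textbf{tables} $z_{i1},\dots,z_{i,m-1}$, where $z_{ia}$ assigns to every key $k$ a \textbf{hazard} $z_{ia}(k)$, drawn independently from a finitely supported distribution $\mu_{ia}$.
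\end{itemize}
The \textbf{class} of the type is $c_i=(\beta_i,\ell_i,z_{i1},\dots,z_{i,\ell_i-1})$, and its \textbf{label} is $(c_i,k_i)$.

An allocation $y$ either excludes $i$ or serves her under one of her possible labels. If she is excluded, her \textbf{quality} $Q_i$ is zero. If she is served under a label with base $b$, level $a$, and key $k$, then
\[
Q_i(y,\theta_i)=
\begin{cases}
0&\text{if }b\ne\beta_i,\\
1&\text{if the label is her true label},\\
1-\lambda_i(y,z_{ia}(k))&\text{if }b=\beta_i\text{ and }a<\ell_i,\\
-1&\text{otherwise.}
\end{cases}
\]
For given functions $u_i$ and $\kappa_i>0$, her value is
\[
v_i(y,\theta_i)=u_i(y,\beta_i)+\kappa_i(\beta_i)\,w_{\ell_i}\,Q_i(y,\theta_i).
\]
We impose two conditions.
\begin{itemize}
\item[(H1)] The loss $\lambda_i$ is nonnegative, and $\E_{e\sim\mu_{ia}}\lambda_i(y,e)=1$ whenever $y$ serves $i$ at a level $a<m$.
\item[(H2)] Each class $c$ of level $a<m$ and each hazard $e$ determine a \textbf{watch list} $\mathcal W_i(c,e)$. Its entries are pairs consisting of another player and one of that player's labels. Its length depends only on $i$ and is at most $d$. When $e\sim\mu_{ia}$, the key in each entry is uniform conditional on that entry's player and class.
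\end{itemize}
Let $\delta=(d+1)/A$.

\subsection{Predictable Keys}

Fix a public mechanism and a Bayes--Nash equilibrium in behavioral strategies. Let $r_j(h\mid\theta_j)$ be the product of the probabilities with which type $\theta_j$ takes $j$'s actions along history $h$, and let $r_0(h)$ be the product of the chance probabilities. The probability of drawing $\theta$ and reaching $h$ is
\begin{equation}\label{eq:product}
r_0(h)\prod_j\Pr[\theta_j]\,r_j(h\mid\theta_j).
\end{equation}
Let $\pi^j_h(\cdot\mid c)$ be the distribution on $j$'s types of class $c$ that is proportional to $\Pr[\theta_j]r_j(h\mid\theta_j)$. If all these weights vanish, keep the distribution from the preceding history. Write $\pi^j_h(k\mid c)$ for the probability of key $k$. This distribution changes only when $j$ moves. By \eqref{eq:product}, $\pi^j_h(\cdot\mid c_j)$ is the law of $\theta_j$ given $h$ and all players' classes.

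We use the following terms for a player $j$ and a class $c$.
\begin{itemize}
\item Key $k$ is \textbf{predictable} at $h$ if $\pi^j_{h'}(k\mid c)\ge1/A$ at $h'=h$ or at an earlier history $h'$.
\item The class has \textbf{overflowed} at $h$ if more than $A^2$ keys are predictable at $h$.
\item The pair $(j,(c,k))$ becomes \textbf{flagged} at the first history at which $k$ is predictable and the class has not overflowed. It stays flagged thereafter.
\end{itemize}
These events depend only on the history. Nothing is flagged initially, and a label of $j$ can become flagged only through a move of $j$. Along any history, at most a fraction $A^2/K=1/A$ of the keys in each class are flagged.

Let $\chi_j$ indicate that $j$'s true class has overflowed by the end of play.

\begin{lemma}[Overflow]\label{lem:overflow}
Conditional on all players' classes, $\E\Psi(\chi_1,\dots,\chi_n)\le\E\Psi(\xi_1,\dots,\xi_n)$ for every nondecreasing $\Psi:\{0,1\}^n\to\mathbb R$, where the $\xi_j$ are independent Bernoulli variables with mean $1/A$.
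\end{lemma}

\begin{proof}
Given the classes, each $\pi^j_h(k\mid c_j)$ is a martingale along play. Stop it when $k$ becomes predictable, sum over $k$, and divide by $A$. The result is a nonnegative martingale that starts at $1/A$ and ends above $1$ if $\chi_j=1$. Its minimum with $1$, denoted $M_j$, is a supermartingale that changes only when $j$ moves and whose final value is at least $\chi_j$.

The multilinear extension $\widetilde\Psi$ of $\Psi$ to $[0,1]^n$ is affine and nondecreasing in each coordinate. At each history only the mover's coordinate can change, so $\widetilde\Psi(M_1,\dots,M_n)$ is a supermartingale. Hence $\E\Psi(\chi)\le\widetilde\Psi(1/A,\dots,1/A)=\E\Psi(\xi)$.
\end{proof}

\subsection{The Deviation}

Suppose that the allocation $y$ at a terminal history serves $i$ under a label $(c,k)$ of level $a<m$. If $(i,(c,k))$ is flagged along this history, define
\[
\gamma_i=\E_{e\sim\mu_{ia}}\Big[\lambda_i(y,e)\,\one\{\text{no entry of }\mathcal W_i(c,e)\text{ is flagged before }(i,(c,k))\}\Big].
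\]
In all other cases, let $\gamma_i=0$. Let $O_i$ indicate that $i$ is served under a label of her true class. Write $U_i(\beta,\ell)$ for her expected equilibrium utility given her base and level.

\begin{lemma}[Imitation with one redraw]\label{lem:mimic}
For every $i$, $\beta$, and $\ell<m$,
\[
U_i(\beta,\ell+1)-U_i(\beta,\ell)\ge\kappa_i(\beta)\,
\E\big[(w_{\ell+1}-w_\ell)Q_i-w_{\ell+1}O_i(\gamma_i+\chi_i+\delta)\,\big|\,\beta,\ell\big].
\]
\end{lemma}

\begin{proof}
We suppress the index $i$.

\emph{Step 1: The strategy.} Consider a type with base $\beta$, level $\ell+1$, and tables $z$. Let $c=(\beta,\ell,z_1,\dots,z_{\ell-1})$. She privately draws $\theta^0$ from the prior conditional on class $c$. Let $k^0$ be its key and $e=z_\ell(k^0)$. Let $\tau$ be the first history at which an entry of $\mathcal W(c,e)$ is flagged. She plays as $\theta^0$ until $\tau$, then draws $\theta^1\sim\pi_\tau(\cdot\mid c)$ and plays as $\theta^1$. If $\tau$ never occurs, set $\theta^1=\theta^0$.

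We average over all deviating types with base $\beta$ and level $\ell+1$. Then $c$ has the prior law of the class given $(\beta,\ell)$. Given $c$, we can generate $\theta^0$ and $z_\ell$ by independently drawing $\theta^0$, a hazard $e$, and a table $z'$, and replacing entry $k^0$ of $z'$ by $e$.

\emph{Step 2: The distribution of play.} Fix $c,e,z'$ and a terminal history $h$ along which $\tau$ occurs. Let $r(\tau\to h\mid\theta)$ be the part of $r(h\mid\theta)$ that comes from moves at or after $\tau$. The deviator's factor in the probability of $(\theta^0,\theta^1,\theta_{-i},h)$ is
\[
\Pr[\theta^0\mid c]\,r(\tau\mid\theta^0)\,\pi_\tau(\theta^1\mid c)\,r(\tau\to h\mid\theta^1)
=\pi_\tau(\theta^0\mid c)\,\Pr[\theta^1\mid c]\,r(h\mid\theta^1).
\]
If $\tau$ does not occur along $h$, her factor is $\one\{\theta^0=\theta^1\}\Pr[\theta^1\mid c]\,r(h\mid\theta^1)$. Summing over $\theta^0$ shows that $(\theta^1,\theta_{-i},h)$ has the equilibrium law given $c$ and is independent of $(e,z')$. Moreover, if $\tau$ occurs, the conditional law of $\theta^0$ given all these variables is $\pi_\tau(\cdot\mid c)$.

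In particular, the deviator's expected payment and the expectation of $u(y,\beta)$ equal their equilibrium values given $(\beta,\ell)$.

\emph{Step 3: Quality.} Let $Q'$ be the deviator's quality and $Q=Q(y,\theta^1)$. If she is excluded, or is served with a base other than $\beta$, or is served at a level below $\ell$, then $Q'=Q$. If she is served with base $\beta$ at a level above $\ell$, then $Q'\ge-1=Q$.

In the remaining case she is served with base $\beta$, level $\ell$, and some key $k$. Then $Q'=1-\Lambda$, where
\begin{equation}\label{eq:loss}
\Lambda=\lambda(y,z'(k))\,\one\{k^0\ne k\}+\lambda(y,e)\,\one\{k^0=k\}.
\end{equation}
By Step 2 and (H1), $\E[\Lambda\mid\theta^1,h]\le2$. If the assigned label is not the label of $\theta^1$, it follows that $\E[Q'\mid\theta^1,h]\ge-1=Q$.

It remains to bound $\Lambda=Q-Q'$ on the event $\Phi$ that the assigned label is the label of $\theta^1$. Condition on $(\theta^1,h)$ in $\Phi$. The event $k^0\ne k$ requires $\tau$ to occur. By (H2) and the independence of $e$, this has probability at most $d/A$. Since $z'$ is independent of $(\theta^0,\theta^1,h,e)$, the first term of \eqref{eq:loss} has expectation at most $d/A$.

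The second term has expectation $\E_e[\lambda(y,e)\alpha(e)]\le1$, where $\alpha(e)=\pi_\tau(k\mid c)$ if $\tau$ occurs and $\alpha(e)=1$ otherwise. There are three cases, each determined by $(c,h)$.
\begin{enumerate}
\item The assigned label is flagged along $h$. If $\tau$ comes strictly earlier, the class has not overflowed at $\tau$, so $k$ is not predictable at $\tau$ and $\alpha(e)<1/A$. The second term is thus at most $\gamma+1/A$ in expectation.
\item The label is never flagged and the class overflows. The expectation is at most $1=\chi$.
\item The label is never flagged and the class does not overflow. Then $k$ is not predictable at $h$, so $\Pr[\Phi\mid c,h]=\pi_h(k\mid c)<1/A$.
\end{enumerate}
Hence $\E[\one_\Phi\Lambda\mid c,h]\le O(\gamma+\chi+\delta)$, where the indicators $O$ and $\chi$ are evaluated at class $c$. We obtain
\[
\E Q'\ge\E[\,Q-O\cdot(\gamma+\chi+\delta)\mid\beta,\ell\,].
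\]
The deviation yields the average payoff $U(\beta,\ell)+\kappa(\beta)(w_{\ell+1}\E Q'-w_\ell\E Q)$, which cannot exceed $U(\beta,\ell+1)$.
\end{proof}

Let $U_i(\beta)=\sum_\ell f_\ell U_i(\beta,\ell)$, and define
\begin{align*}
D_i(\beta)&=\kappa_i(\beta)\,\E[w_{\ell_i}Q_i\mid\beta]-U_i(\beta)+U_i(\beta,1),\\
X_i&=\phi_{\ell_i}\one\{i\text{ is served}\}+\psi_{\ell_i}O_i(\gamma_i+\chi_i+\delta).
\end{align*}
Multiply the inequality in Lemma~\ref{lem:mimic} by $\bar F_\ell$ and sum over $\ell<m$. The left-hand sides sum to $U_i(\beta)-U_i(\beta,1)$. Because $\phi_\ell\ge0$ and $Q_i\le\one\{i\text{ is served}\}$, we obtain
\begin{equation}\label{eq:virtual}
D_i(\beta)\le\kappa_i(\beta)\,\E[X_i\mid\beta].
\end{equation}

\section{Proofs of Theorem~\ref{thm:rents} and Corollary~\ref{cor:public}}\label{app:rents}

\paragraph{The Environment.}
There is a single base, $u_i=0$, and $\kappa_i=1$. We define the set $\Sigma_a$ of level-$a$ labels recursively. The set $\Sigma_1$ consists of the keys. A level-$a$ hazard is a uniform element $e=(e_1,\dots,e_n)$ of $\Sigma_a^n$. An element of $\Sigma_{a+1}$ consists of an element of $\Sigma_a$ and a table of level-$a$ hazards.

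The vector $s_i=(k_i,z_{i1},\dots,z_{i,m-1})$ is then uniform on $\Sigma_m$ and independent of $\ell_i$. For $x\in\Sigma_m$, write $x^a$ for its truncation to $\Sigma_a$.

An allocation specifies $x_i\in\Sigma_m$ and $a_i\in\{0,\dots,m\}$ for every player. It excludes $i$ if $a_i=0$ and otherwise serves her under the label $x_i^{a_i}$. Let $J_i=N\setminus\{i\}$. For $1\le a=a_i<m$, set
\[
\lambda_i(y,e)=|\Sigma_a|^{|J_i|}\,\one\{x_j^a=e_j\text{ for all }j\in J_i\},
\qquad
\mathcal W_i(c,e)=\big((j,e_j)\big)_{j\in J_i}.
\]
Conditions (H1) and (H2) hold with $d=n-1$. The environment allows exclusion, and $\max_yv_i(y,\theta_i)=w_{\ell_i}$.

\paragraph{Part (1).}
Let $x_i$ be the reported $s_i$. Serve the prescribed players at their reported levels, and charge $w_a$ for service at level $a$. Truthful reporting gives utility zero.

A player who reports a level $a\ge\ell_i$ obtains at most $w_{\ell_i}\le w_a$ when served. If she reports $a<\ell_i$, the vectors $x_j^a$, $j\in J_i$, are independent and uniform conditional on her being served. Her loss has mean one for every hazard, so her expected value is zero. No deviation is profitable. Serving everyone earns $n\E w_\ell$, and IR rules out more.

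\paragraph{Part (2).}
By IR and \eqref{eq:virtual}, player $i$'s expected payment is at most $\E X_i$. Suppose that she is served at level $a<m$. Then $\gamma_i=1$ if $(i,x_i^a)$ is flagged and no $(j,x_j^a)$ with $j\in J_i$ is flagged earlier. Otherwise $\gamma_i=0$.

Labels of different players cannot become flagged at the same move. At most one player served at each level therefore has $\gamma_i=1$, and
\[
\sum_i\psi_{\ell_i}O_i\gamma_i\le C\,\one\{S(y)\ne\varnothing\}.
\]
By Lemma~\ref{lem:overflow}, the terms involving $\chi_i+\delta$ contribute at most $nC(n+1)/A$ in expectation. Choose $A$ so that this is at most $\varepsilon$.

\paragraph{The Second Environment.}
Take $J_i=\{j:j>i\}$ instead, and run the mechanism that serves everyone with public reports in the order $1,\dots,n$. The incentive argument in part (1) now uses only the truthful reports of later players. It holds after every history, so $\Rev L=n\E w_\ell$.

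Run any DIC and IR mechanism with public reports in the order $n,\dots,1$. Truthful reporting is an equilibrium. If $i<j$ are served at the same level and both assigned labels are flagged, then $j$'s is flagged first, so $\gamma_i=0$. The calculation in part (2) gives $\Rev D\le nw_1+C+\varepsilon$. \qed

\paragraph{Proof of Corollary~\ref{cor:public}.}
Apply Theorem~\ref{thm:rents} to equally likely values $1$ and $2$, with $\varepsilon=e^{-n/128}$. Then $\phi=(0,2)$ and $C=2$. Let the cost of serving any nonempty set be $5n/4$. The first best serves everyone when $\sum_iw_{\ell_i}\ge5n/4$ and no one otherwise. Its expected net surplus is at least $3n/2-5n/4$, and part (1) implements it without a deficit.

Let $H$ be the number of players with value $2$. For a leakage-proof IR mechanism with no expected deficit, part (2) gives
\[
0\le\E\big[(2H+2-5n/4)\,\one\{S(y)\ne\varnothing\}\big]+\varepsilon.
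\]
The term in parentheses is at most $-n/16$ when $H\le9n/16$ and is always at most $n$. Hoeffding's inequality gives $\Pr[H>9n/16]\le\varepsilon$. The probability of provision is therefore at most $16(n+1)\varepsilon/n+\varepsilon\le18\varepsilon$. \qed

\section{Proof of Theorem~\ref{thm:price}}\label{app:price}

\subsection{Lower Bounds}

For large $n$, let $\eta=1/\ln n$ and $w_\ell=(1+\eta)^{\ell-1}$. Let $m$ be the largest integer with $w_m\le n\eta^3$, and let $\Pr[\ell\ge a]=1/w_a$ for $a\le m$. For $\ell<m$, we have $\bar F_\ell/f_\ell=1/\eta$, so $\phi_\ell=0$ and $\psi_\ell=w_{\ell+1}/\eta$. Thus
\[
C\le\frac{(1+\eta)w_m}{\eta^2}\le2\eta n,
\qquad
\E w_\ell=1+\frac{(m-1)\eta}{1+\eta}\ge\frac{\ln w_m}{1+\eta}.
\]
Theorem~\ref{thm:rents} with $\varepsilon=\eta n$ yields
\[
\frac{\Rev B}{\Rev L}\ge\frac{\Rev B}{\Rev P}\ge\frac{\ln w_m}{(1+\eta)(1+3\eta)}\ge\ln n-3\ln\ln n-O(1).
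\]
Its second environment gives the same bound for $\Rev L/\Rev D$.

\subsection{Upper Bounds}

By \eqref{eq:order}, it suffices to bound $\Rev B$ in terms of $R=\Rev D$. Since $\Rev B>0$, some type values some allocation positively, and a posted price shows that $R>0$. Fix $s>1$ and let $T=sR$. Call a type \emph{large} if $\max_yv_i(y,\theta_i)>T$ and \emph{small} otherwise. Let $P_0$ be the probability that all types are small. Fix a BIC and IR mechanism with interim payments $p_i(\theta_i)$.

\paragraph{Large Types.}
Approach the players in order and offer each her favorite allocation $y^{\{i\}}$ at price $T$, stopping at the first acceptance. This is DIC and IR, and we let exactly the large types accept. Hence
\[
R\ge T(1-P_0)\ge TP_0\sum_i\Pr[\theta_i\text{ is large}].
\]
In particular, $P_0\ge1-1/s$.

Alternatively, offer player $i$ a menu with one option for each of her types with $p_i(\theta_i)>T$. The option consists of that type's interim allocation lottery, with everyone else excluded, at price $p_i(\theta_i)$. Again stop at the first acceptance. Small types decline. By BIC and IR, each type with $p_i(\theta_i)>T$ is willing to choose her own option. Each player is reached with probability at least $P_0$, independently of her type, so $R\ge P_0\sum_i\E[p_i\one\{p_i>T\}]$. Together, the two bounds give
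\begin{equation}\label{eq:large}
\sum_i\E[p_i\one\{\theta_i\text{ is large}\}]\le2R/P_0.
\end{equation}

\paragraph{Small Types.}
For $\rho\ge0$, let $J(\theta,\rho)=\max_{y,S}\sum_{i\in S}(v_i(y,\theta_i)-\rho)$, and let $q(\theta,\rho)$ be the size of $S$ at a maximizer. Implement $y^S$ and charge each member of $S$ the fee $\rho$ plus her VCG externality for the net values $v_i-\rho$. This is DIC and IR, and exclusion makes the externalities nonnegative. Hence $\E q(\theta,\rho)\le\min\{n,R/\rho\}$.

The function $J(\theta,\cdot)$ is piecewise linear with slope $-q$ almost everywhere. It vanishes at $T$ if all types are small. Therefore
\[
\E[J(\theta,0)\one\{\text{all types are small}\}]\le\int_0^T\min\{n,R/\rho\}\,d\rho=R\,(1+\ln(sn)).
\]
Replace each large type by an independent draw from that player's small types. The new profile has the prior law conditional on all types being small. At this profile, $J(\cdot,0)$ is at least the total value that the originally small types obtain from any allocation. By IR, the expected payments of small types thus total at most $R(1+\ln(sn))/P_0$. With \eqref{eq:large},
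\[
\frac{\Rev B}{\Rev D}\le\frac{s}{s-1}\,\big(3+\ln(sn)\big).
\]
Setting $s=1+\ln n$ gives $\ln n+\ln\ln n+O(1)$.

\subsection{Representation as an Auction}

The next lemma transfers the lower bounds to auctions and completes the proof.

\begin{lemma}[Auction representation]\label{lem:auction}
For every environment that allows exclusion, there is a combinatorial auction with costs, with the same players, in which $\Rev B$ and $\Rev L$ are weakly higher and $\Rev P$ and $\Rev D$ are weakly lower. If all values are nonnegative, the costs can be zero.
\end{lemma}

\begin{proof}
Choose $M\ge0$ such that $v_i+M\ge0$ for all $i$. Create a good of cost $M$ for every pair $(i,y)$. Create a good of cost zero for every set $\{(i,y),(j,y')\}$ with $i\ne j$ and $y\ne y'$. The \emph{package} $(i,y)$ consists of all goods whose name involves $(i,y)$. Bidder $i$ values a bundle at the largest $v_i(y,\theta_i)+M$ among her packages that it contains, and at zero if it contains none. This valuation is monotone.

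For fixed $y$, the packages $(i,y)$ are disjoint, and none contains another package. Assigning them and raising all payments by $M$ reproduces any mechanism for the original environment.

Conversely, take any assignment of goods, and let $S$ be the set of bidders who hold one of their packages. If $|S|\ge2$, disjointness forces all these packages to refer to one $y$, and we replace the assignment by $y^S$. If $S=\varnothing$, we exclude everyone. If $S=\{i\}$, we let $i$ choose, in a final move, among the allocations $y^{\{i\}}$ whose packages she holds. In a direct mechanism, we make the choice that is best for her reported type. We lower the payments of $S$ by $M$. Equilibrium utilities are unchanged, no deviation becomes more profitable, and revenue is at least the auction's revenue net of costs.
\end{proof}

\section{Proof of Theorem~\ref{thm:free}}\label{app:free}

By Lemma~\ref{lem:auction}, it suffices to construct an environment that allows exclusion and has nonnegative values. Let $w_\ell=2^\ell$ and $\Pr[\ell\ge a]=2^{1-a}$ for $a\le m$. Then $\phi_\ell=0$ for $\ell<m$, and
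\[
\E\phi_\ell=2,\qquad \E2^\ell=m+1,\qquad \psi_\ell\le2^{\ell+1}.
\]
Set $A=4m(m+1)$ and $d=m-1$, so that $\delta=m/A$.

\subsection{The Environment}

We define a \textbf{market of height $t$} for $t=1,\dots,m$. It consists of a top group of bidders and, if $t>1$, disjoint copies of the market of height $t-1$. All bidders have independent types.

\paragraph{The Top Group.}
For an integer $B_t$ specified below, the group has $n_t=2^{B_t+m}$ identically distributed bidders. Their bases lie in $\{1,\dots,B_t\}$, with $\Pr[\beta\ge b]=2^{1-b}$. Thus $\E2^\beta=B_t+1$. Let $Z_t=n_t(B_t+1)(m+1)$.

For each pair $(b,a)$, partition the group into blocks of size $1/\Pr[\beta=b,\ell=a]$, a power of two that divides $n_t$. We call each block a $(b,a)$-\textbf{slot} and give it the \textbf{share} $2^{b+a}/Z_t$. The shares of all slots sum to $n_t\E2^{\beta+\ell}/Z_t=1$.

A \textbf{state} of a $(b,a)$-slot is a pair $(j,(c,k))$, where $j$ belongs to the slot and $(c,k)$ is a label with base $b$ and level $a$. The \textbf{reference distribution} on states draws $j$ uniformly and draws the label from the prior given $(b,a)$.

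\paragraph{Attached Markets.}
If $t>1$, attach $R_{t,a}$ copies of the market of height $t-1$ to each pair $(j,c)$, where $j$ is in the top group and $c$ is a class of level $a$. This pair determines a unique slot.

A \textbf{descent} through a market is generated as follows. Choose a slot of its top group according to the shares, and draw a state $(j,(c,k))$ from the slot's reference distribution. If the height exceeds one, choose uniformly one of the markets attached to $(j,c)$ and continue there.

\paragraph{Hazards.}
For a bidder in the top group at height $t$, a level-$a$ hazard consists of $m-t$ uniform keys. If $t>1$, it also contains a uniform index in $\{1,\dots,R_{t,a}\}$ and a descent through the market of height $t-1$. These components are independent.

\paragraph{The Order of Definition.}
Suppose that the market of height $t-1$ has been defined. Let $\nu_t$ be the smallest product of the reference probabilities of the states in a descent through it, with $\nu_1=1$. First set
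\[
B_t=\lceil 2^mK^m/\nu_t\rceil.
\]
Then proceed through $a=1,\dots,m$. The hazards of levels below $a$ determine the classes of level $a$, and hence the number $L_{t,a}$ of pairs $(j,c)$ of level $a$ in the top group. If $t>1$, set
\begin{equation}\label{eq:copies}
R_{t,a}=\big\lceil16m^2(n_1+\dots+n_{t-1})^2\ln L_{t,a}\big\rceil.
\end{equation}
For $a<m$, this determines the level-$a$ hazards. The definition is not circular, because $B_t$ depends only on markets of lower height.

\paragraph{Allocations.}
The environment is one market of height $m$. An allocation specifies a state for every slot of every group. The top group is \textbf{open}. The top group of a market attached to $(j,c)$ is open if $j$'s group is open and the corresponding slot has a state of the form $(j,(c,k))$.

The allocation also selects slots in open groups whose states name distinct bidders. Each of these bidders is served under the label in the state. All other bidders are excluded.

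The top group has \textbf{weight} one. A slot's weight is its share times its group's weight. The top group of each market attached to a pair $(j,c)$ of level $a$ has $1/R_{t,a}$ times the weight of the corresponding slot. In every allocation, the open groups of each height have total weight one.

\paragraph{Watch Lists and Losses.}
Consider bidder $i$ at height $t$, a class $c$, and a hazard $e$. The chain of attachments above her group identifies $m-t$ pairs $(j,c')$. Completing them with the keys in $e$ gives $m-t$ states. If $t>1$, the index in $e$ selects a market attached to $(i,c)$, and the descent gives $t-1$ states in that market. These $m-1$ states form $\mathcal W_i(c,e)$. Condition (H2) holds.

Let $\nu(e)$ be the product of the reference probabilities of the $t-1$ lower states. If $y$ serves $i$ under class $c$, define
\[
\lambda_i(y,e)=\frac{K^{m-t}}{\nu(e)}\,\one\{\text{every state in }\mathcal W_i(c,e)\text{ is the state of its slot in }y\}.
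\]
Since $i$'s group is open, the upper states are all correct with probability $K^{-(m-t)}$. The factor $1/\nu(e)$ cancels the probability of drawing the correct lower states. This proves (H1). It also shows that weighting hazards by $\lambda_i(y,e)$ produces the true upper states, followed by a descent that uses the states of $y$ in place of random states.

\paragraph{Values.}
For a bidder in a group of height $t$ and weight $\omega$, let $\kappa_i(\beta)=\omega2^\beta/Z_t$. If she is served under a label with base $b\le\beta_i$, her value is
\[
\kappa_i(\beta_i)\,\big(B_t+2^{\ell_i}Q_i\big).
\]
Otherwise it is zero. This is a hazard environment, and it allows exclusion. Values are nonnegative because $Q_i\ge-K^m/\nu_t$. The weight of her $(b,a)$-slot is $\kappa_i(b)2^a$.

\subsection{Revenue from Sealed Bids}

Ask all bidders to report their types. In each $(b,a)$-slot, choose uniformly among the members who report base $b$ and level $a$. The chosen member and her reported label form the state. If no member reports $(b,a)$, draw the state from the reference distribution and serve no one in the slot. Under truthful reporting, every state has the reference distribution, and states in different groups are independent.

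The expected number of rivals who also report $(b,a)$ in a bidder's slot is at most one. By Jensen's inequality, a bidder who reports $(b,a)$ is chosen with probability at least $1/2$. If she is chosen and her group is open, serve her with an independent probability that brings her overall chance of service, conditional on the group being open, to exactly $1/2$. A served bidder pays the weight of her slot.

A bidder's probability of service does not depend on her report. Conditional on service, truthful reporting gives her utility $\kappa_i(\beta_i)B_t$. Reporting another base gives her a value of at most this amount, at a positive price. Reporting her true base and a level $a\ge\ell_i$ cannot raise her value or lower her price.

Suppose that she reports her true base and a level $a<\ell_i$. Conditional on service, the keys in the upper states are independent and uniform. The lower slots on her watch list belong to distinct groups, and their states independently have the reference distribution. Her loss has mean one for every hazard. Her expected value is thus $\kappa_i(\beta_i)B_t$, again at a positive price.

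The mechanism is BIC and IR. An open group of weight $\omega$ pays $\frac12n_t\,\omega\,\E2^{\beta+\ell}/Z_t=\omega/2$ in expectation. Summing over the $m$ heights gives $\Rev B\ge m/2$.

\subsection{Revenue from Public Mechanisms}

Fix an IR Bayes--Nash equilibrium of a public mechanism.

\paragraph{Rents from the Base.}
Consider bidder $i$ at height $t$, and write $B=B_t$. Let $g_\beta=\Pr[\beta_i=\beta]$ and $\bar G_\beta=\Pr[\beta_i>\beta]$. Let
\[
I(\beta)=\kappa_i(\beta)\,B\,\Pr[i\text{ is served with a base of at most }\beta\mid\beta].
\]
Her expected payment given $\beta$ is $P(\beta)=I(\beta)+D_i(\beta)-U_i(\beta,1)$.

A type with base $\beta+1$ and level $1$ can imitate a random type with base $\beta$. She obtains the value $2\kappa_i(\beta)B$ when served with a base of at most $\beta$, and a nonnegative value otherwise. Hence
\[
U_i(\beta+1,1)\ge2I(\beta)-P(\beta)=U_i(\beta,1)+I(\beta)-D_i(\beta).
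\]
Summing these inequalities and using $U_i(1,1)\ge0$ gives
\[
\E P(\beta_i)\le\sum_\beta\big[(g_\beta-\bar G_\beta)I(\beta)+(g_\beta+\bar G_\beta)D_i(\beta)\big].
\]
We have $\bar G_\beta=g_\beta$ for $\beta<B$ and $\bar G_B=0$. By \eqref{eq:virtual} and $X_i\ge0$, the right-hand side is at most $\E[\kappa_i(\beta_i)(B\one\{\beta_i=B\}+2X_i)]$. Therefore
\begin{equation}\label{eq:split}
\text{revenue}\le\E\sum_{i\text{ in an open group}}\sigma_i+4\,\E\sum_i\kappa_i(\beta_i)2^{\ell_i}O_i\gamma_i,
\end{equation}
where the \textbf{score} of a bidder at height $t$ is
\[
\sigma_i=\kappa_i(\beta_i)\big[B_t\one\{\beta_i=B_t\}+2\phi_{\ell_i}+4\cdot2^{\ell_i}(\chi_i+\delta)\big].
\]
To restrict the first sum in \eqref{eq:split} to open groups, we retain the indicator of service in $I(B)$ and use that $X_i=0$ unless $i$ is served.

\paragraph{Only One Bidder on a Path Is First.}
Fix a terminal history with allocation $y$. Generate a descent through the whole market, using the states of $y$. It visits each slot of an open group with probability equal to that slot's weight.

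Suppose that $i$ is served at a level below $m$, and condition on the descent visiting her slot. The other states on the descent are then distributed as her watch list when hazards are weighted by $\lambda_i(y,e)$. Thus $\gamma_i$ is the conditional probability that her state is the first on the descent to be flagged. The states on a descent name distinct bidders, so at most one is first. When $O_i=1$, her slot has weight $\kappa_i(\beta_i)2^{\ell_i}$. Consequently,
\begin{equation}\label{eq:first}
\sum_i\kappa_i(\beta_i)2^{\ell_i}O_i\gamma_i\le1.
\end{equation}

\paragraph{The Gain from Selecting Branches.}
Bound the first sum in \eqref{eq:split} by its maximum over all assignments of states. Given the classes, this maximum is nondecreasing in each $\chi_i$. By Lemma~\ref{lem:overflow}, we may replace the $\chi_i$ by Bernoulli variables with mean $1/A$ that are independent of one another and of the types. Scores are then independent across bidders.

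The total score of a group of height $t$ and weight $\omega$ is at most $4n_t\omega$. Its expectation is
\[
\omega\left[\frac{2B_t+4(B_t+1)}{(B_t+1)(m+1)}+\frac{4(m+1)}{A}\right]\le\frac{7\omega}{m}.
\]
Let $V_t$ be the maximal total score of the open groups in a market of height $t$ whose top group is open and has weight one. Set $V_0=0$. Then $0\le V_t\le4(n_1+\dots+n_t)$. For $t>1$, $V_t$ equals the score of the top group plus a share-weighted sum over its slots. A slot of level $a$ contributes the maximum of at most $L_{t,a}$ averages, each of $R_{t,a}$ independent copies of $V_{t-1}$.

We use a standard consequence of Hoeffding's (1963) lemma. The expected maximum of $L$ averages, each of $R$ independent copies of a variable $V\in[0,\bar V]$, is at most $\E V+\bar V\sqrt{\ln L/(2R)}$. By \eqref{eq:copies},
\[
\E V_t\le\frac7m+\E V_{t-1}+\frac1m.
\]
Hence $\E V_m\le8$. Together with \eqref{eq:split} and \eqref{eq:first}, this proves $\Rev P\le12$.

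\subsection{The Number of Bidders}

Let $N_0=2^mK^m$. We find numbers $N_t\ge N_{t-1}$ that bound both the number of bidders in a market of height $t$ and the reciprocal of the probability of any descent through it.

We have $B_t\le N_{t-1}^2+1$. Draw a uniform member of the top group together with her label. Every realization of level $1$ has probability at least $1/\Gamma_1$, where $\Gamma_1=2^{5N_{t-1}^2}$. Suppose that $\Gamma_a\ge\Gamma_1$ is such a bound for level $a$. Then $L_{t,a}\le\Gamma_a$ and $R_{t,a}\le\Gamma_a$, and every level-$a$ hazard has probability at least $\Gamma_a^{-2}$. Thus $\Gamma_{a+1}=\Gamma_a^{3K}$ is such a bound for level $a+1$.

Since $(3K)^m\le N_{t-1}^2$, we can choose $N_t$ with $\log N_t\le N_{t-1}^{O(1)}$. It follows that $\log^*N_m=O(m)$.

For a given large $n$, take the largest $m$ whose market has at most $n$ bidders, and add bidders with a single type and zero values. Their moves are equivalent to chance moves, and IR makes their expected payments nonpositive. Both revenue bounds continue to hold, and $m=\Omega(\log^*n)$. \qed

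\end{document}
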